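\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the joint local limit theorem]{A short proof of the local limit theorem for joint subgraph counts}
\author{Claude}
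\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah, Sawhney, and Zhu proved a local limit theorem for the joint distribution of connected subgraph counts in the dense random graph $G(n,p)$. We give a short, self-contained proof, which also improves the error term from $n^{-1/2+\eps}$ to $n^{-1/2}$. It rests on two observations. Fourier inversion applies directly to Janson's graph factors, although their possible values need not form a lattice. Moreover, a single decoupling argument, on disjoint blow-ups of one graph, bounds the characteristic function at all the large frequencies that arise.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X_H$ be the number of copies of a fixed graph $H$ in the Erd\H{o}s--R\'enyi random graph $G(n,p)$, where $p$ is bounded away from $0$ and $1$. The asymptotic normality of $X_H$ has been known since the 1980s \cite{NW88,Ruc88}, but estimates for the individual probabilities $\PP[X_H=x]$ came much later. Local limit theorems were obtained for triangles by Gilmer and Kopparty \cite{GK16} (see also \cite{Ber16}), for cliques by Berkowitz \cite{Ber18}, and for all connected graphs by Sah and Sawhney \cite{SS22}. Triangles and cliques have since been treated in sparse random graphs as well \cite{AM23,CHZ26}.

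To first order all subgraph counts are determined by the number of edges, so their joint distribution is best described in other coordinates. Let $x_e$ be the indicator of the edge $e$, and put $q=\sqrt{p(1-p)}$ and $\chi_e=(x_e-p)/q$. The \emph{graph factor} of $H$ is
\[
\gamma_H=\sum_{T\cong H}\ \prod_{e\in E(T)}\chi_e,
\]
where $T$ runs over the copies of $H$ in $K_n$. Write $\sigma_H^2=\Var[\gamma_H]$ and $\cN(z)=(2\pi)^{-1/2}\ee^{-z^2/2}$. Janson \cite{Jan94} showed that the variables $\gamma_H/\sigma_H$, for connected $H$ with at least two vertices, converge to independent standard normals; see Kaur and R\"ollin \cite{KR20} for quantitative versions. Sah, Sawhney, and Zhu proved the corresponding statement for point probabilities.

\begin{thm}[\cite{SSZ24}]\label{thm:ssz}
Let $\lambda>0$ and $p\in(\lambda,1-\lambda)$. Suppose that $\cH$ is a finite, downwards closed family of pairwise nonisomorphic connected graphs, each with at least two vertices, and that the tuple $(y_H)_{H\in\cH}$ is permissible. Then for any $\eps>0$,
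\begin{equation}\label{eq:ssz}
\biggl|\PP[\gamma_H=y_H\text{ for all }H\in\cH]\prod_{H\in\cH}q^{e(H)}\sigma_H-\prod_{H\in\cH}\cN(y_H/\sigma_H)\biggr|\lesssim_{\cH,\lambda,\eps}n^{-1/2+\eps}.
\end{equation}
\end{thm}

The two hypotheses are recalled in Definitions~\ref{def:closed} and~\ref{def:permissible}. The first ensures that $(\gamma_H)_{H\in\cH}$ and $(X_H)_{H\in\cH}$ determine each other, and the second says that $(y_H)$ corresponds to integer values of the $X_H$.

The purpose of this paper is to give a much simpler proof of Theorem~\ref{thm:ssz}. The argument quotes no limit theorem or concentration inequality, and it also removes the $\eps$.

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:ssz}, the left-hand side of \eqref{eq:ssz} is $O_{\cH,\lambda}(n^{-1/2})$.
\end{thm}

\subsection*{Proof overview}
Like the proofs in \cite{GK16,Ber18,SS22,SSZ24}, ours estimates a characteristic function and applies Fourier inversion. We describe where it departs from \cite{SSZ24} and what it borrows.

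\subsubsection*{Fourier inversion without a lattice}
The permissible tuples form a nonlinear image of $\Z^{\cH}$. For this reason the proof in \cite{SSZ24} constructs auxiliary integer-valued statistics, called integral factor systems, bounds their coefficients in several bases, and compares them with a polynomial image of a Gaussian vector. We observe that the usual inversion formula already holds for the variables $q^{e(H)}\gamma_H$. Its kernel is a product over coordinates, so it is enough that two distinct possible values differ by a nonzero integer in \emph{some} coordinate, and this follows from triangularity. Hence we need no auxiliary statistics and no coefficient bounds. Only connected graphs enter the analysis, and the comparison is with the standard Gaussian.

\subsubsection*{One decoupling for all large frequencies}
We use two devices of Berkowitz \cite{Ber18}: repeated Cauchy--Schwarz to remove lower-order terms, and a Taylor expansion to remove small higher-order terms. In \cite{Ber18,SS22,SSZ24} one class of edges is left undecoupled. This produces an almost linear form with random coefficients, which must then be controlled with very high probability. In \cite{SSZ24} this is done through a five-part criterion, checked for two different configurations according to the frequency.

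We instead take many disjoint blow-ups of one graph $H\in\cH$ and decouple along \emph{every} edge of $H$. Up to a small perturbation, what survives is a sum of independent, identically distributed variables, one for each blow-up. It then suffices to gain a constant factor from each blow-up, which requires only a second and a fourth moment. Blow-ups with parts of size one are the disjoint copies of $H$ used for the highest frequencies in \cite[Section~5.4]{SSZ24}, and our choice of $H$ is a variant of the one in \cite[Section~5.5]{SSZ24}.

\subsubsection*{A differential equation for small frequencies}
In place of the multivariate exchangeable pairs theorem of Meckes \cite{Mec09} and the truncation needed to apply it, we differentiate the characteristic function along a ray, following Stein \cite{Ste72} and Tikhomirov \cite{Tik80}. The covariance count in this step is essentially that of \cite[Section~4]{SSZ24}. The main error in the resulting differential equation is an oscillatory expectation to which the decoupling bound also applies, and this is what removes the $\eps$.

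\subsection*{Outline}
Section~\ref{sec:arith} contains the one algebraic fact that we need. In Section~\ref{sec:setup} we deduce Theorem~\ref{thm:main} from two lemmas on the characteristic function, which are proved in Sections~\ref{sec:distrib} and~\ref{sec:decouple}.

\subsection*{Notation and conventions}
Graphs are finite and simple, and have at least one vertex. The numbers of vertices, edges, and automorphisms of $H$ are $v(H)$, $e(H)$, and $\aut H$, and its \emph{weight} is $w(H)=v(H)+e(H)$. We fix a nonempty family $\cH$ as in Theorem~\ref{thm:ssz}, put $d=|\cH|$ and $\ell=\max_{H\in\cH}v(H)$, and assume $n\ge\ell$ so that every $\sigma_H$ is positive. All constants, including those implicit in $O$, $\lesssim$, and $\asymp$, may depend on $\cH$ and $\lambda$; subscripts indicate further dependence. We write $|u|$ for the Euclidean norm of a vector and $\|f\|_r=(\E|f|^r)^{1/r}$ for the $L^r$ norm of a random variable.

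A copy in $K_n$ of a member of $\cH$ is identified with its edge set. The products $\chi_T=\prod_{e\in T}\chi_e$ are orthonormal, so $\sigma_H^2$ is the number of copies of $H$ in $K_n$. In particular $\sigma_H^2\asymp n^{v(H)}$.

\section{Arithmetic of Subgraph Counts}\label{sec:arith}

In this section $p$ is fixed, and $X_H$ and $\gamma_H$ are regarded as functions of an arbitrary graph $G$, with $K_n$ replaced by the complete graph on $V(G)$. Thus $X_{K_1}$ is the number of vertices. Both definitions below are those of \cite[Section~2.1]{SSZ24}, and Lemma~\ref{lem:triangular} is a qualitative form of the relations given there.

\begin{defn}\label{def:closed}
Write $F\preceq H$ if $H$ can be turned into $F$ by a sequence of the following moves: deleting an edge, deleting a vertex, and identifying two nonadjacent vertices (keeping one edge from each parallel pair). The family $\cH$ is \emph{downwards closed} if, whenever $F\preceq H\in\cH$ and $F\ne K_1$ is connected, $F$ is isomorphic to a member of $\cH$.
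\end{defn}

Note that each of these moves lowers the weight.

\begin{lem}\label{lem:triangular}
For each $H\in\cH$ there is a real polynomial $\psi_H$ such that, on every graph,
\begin{equation}\label{eq:triangular}
q^{e(H)}\gamma_H=X_H+\psi_H\bigl(X_{K_1},\,(X_F:F\in\cH,\ w(F)<w(H))\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde X_F=\aut F\cdot X_F$, which counts injective homomorphisms from $F$. We first show, by induction on $v(F)$, that $\tilde X_F$ is a polynomial in the $X_{F'}$ with $F'\preceq F$ connected. This is trivial for connected $F$, so let $F$ be the disjoint union of $F_1$ and $F_2$. Sorting pairs of injective homomorphisms from $F_1$ and $F_2$ according to which vertices have the same image gives
\[
\tilde X_F=\tilde X_{F_1}\tilde X_{F_2}-\sum_{\mu}\tilde X_{F_\mu}.
\]
Here $\mu$ runs over the nonempty partial matchings between $V(F_1)$ and $V(F_2)$, and $F_\mu$ is obtained from $F$ by identifying matched vertices. Every graph on the right is $\preceq F$ and has fewer vertices, which completes the induction.

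Next, expanding the products of the factors $q\chi_e=x_e-p$ gives
\[
\aut H\cdot q^{e(H)}\gamma_H=\sum_{F}(-p)^{e(H)-e(F)}\tilde X_F,
\]
summed over the spanning subgraphs $F$ of $H$. The term $F=H$ equals $\aut H\cdot X_H$. For any other $F$, each connected $F'\preceq F$ has weight less than $w(H)$ and lies in $\cH\cup\{K_1\}$.
\end{proof}

\begin{defn}\label{def:permissible}
Let $\cR_\cH$ be the real algebra of functions generated by $X_{K_1}$ and the $X_H$ with $H\in\cH$; it contains each $\gamma_H$ by Lemma~\ref{lem:triangular}. Given $n$, a tuple $(y_H)_{H\in\cH}$ is \emph{permissible} if some algebra homomorphism $\Phi\colon\cR_\cH\to\R$ satisfies $\Phi(X_{K_1})=n$, as well as $\Phi(X_H)\in\Z$ and $\Phi(\gamma_H)=y_H$ for all $H\in\cH$.
\end{defn}

The two definitions are used only through the following consequence.

\begin{cor}\label{cor:integer}
Let $(y_H)_{H\in\cH}$ be permissible and let $G$ have $n$ vertices. Either $\gamma_H(G)=y_H$ for all $H\in\cH$, or $q^{e(H)}(\gamma_H(G)-y_H)$ is a nonzero integer for some $H\in\cH$.
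\end{cor}

\begin{proof}
Compare the value of \eqref{eq:triangular} at $G$ with its image under $\Phi$. If $X_H(G)=\Phi(X_H)$ for all $H\in\cH$, the first alternative holds. Otherwise take $H\in\cH$ of least weight with $X_H(G)\ne\Phi(X_H)$. The two values of $\psi_H$ agree, so $q^{e(H)}(\gamma_H(G)-y_H)=X_H(G)-\Phi(X_H)$.
\end{proof}

\section{Setting up the Proof}\label{sec:setup}

\subsection{Fourier inversion}
Fix a permissible tuple $(y_H)$. Put $\kappa_H=q^{e(H)}\sigma_H$ and
\[
Y=(\gamma_H/\sigma_H)_{H\in\cH},\qquad z=(y_H/\sigma_H)_{H\in\cH},\qquad \Omega=\prod_{H\in\cH}[-\pi\kappa_H,\pi\kappa_H],
\]
and let $\varphi(u)=\E[\ee^{iu\cdot Y}]$. For every outcome of $G(n,p)$ we have
\[
\frac1{(2\pi)^d}\int_\Omega\ee^{iu\cdot(Y-z)}\,du
=\prod_{H\in\cH}\frac{\kappa_H}{2\pi}\int_{-\pi}^{\pi}\ee^{itq^{e(H)}(\gamma_H-y_H)}\,dt
=\one_{Y=z}\prod_{H\in\cH}\kappa_H,
\]
because if $Y\ne z$, then one of the integrals in the middle vanishes by Corollary~\ref{cor:integer}. Take expectations and subtract the identity $\prod_H\cN(z_H)=(2\pi)^{-d}\int_{\R^\cH}\ee^{-iu\cdot z}\ee^{-|u|^2/2}\,du$. This shows that the left-hand side of \eqref{eq:ssz} is at most
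\begin{equation}\label{eq:inversion}
\int_{\R^\cH}\bigl|\varphi(u)\one_{u\in\Omega}-\ee^{-|u|^2/2}\bigr|\,du.
\end{equation}
We bound this integral using the following two lemmas.

\begin{lem}\label{lem:ode}
For each unit vector $\theta\in\R^\cH$ there is a real polynomial $P$ in the $x_e$, of degree at most $\ell^2$ and with $\|P\|_2\lesssim n^{-1/2}$, such that for all $\tau\ge0$,
\[
\frac{d}{d\tau}\varphi(\tau\theta)+\tau\varphi(\tau\theta)=\tau\,\E[P\ee^{i\tau\theta\cdot Y}]+O(\tau^2/n).
\]
\end{lem}

\begin{lem}\label{lem:decay}
Let $P$ be a real polynomial in the $x_e$ of degree at most $\ell^2$. For all $u\in\Omega$ and $A>0$,
\[
\bigl|\E[P\ee^{iu\cdot Y}]\bigr|\lesssim_A(1+|u|)^{-A}\|P\|_2.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=2d+1$. Let $u=L\theta\in\Omega$ with $L\ge0$ and $|\theta|=1$, so that $\tau\theta\in\Omega$ for $0\le\tau\le L$. Multiply the equation in Lemma~\ref{lem:ode} by $\ee^{(\tau^2-L^2)/2}$, integrate over $[0,L]$, and apply Lemma~\ref{lem:decay} to get
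\[
\bigl|\varphi(u)-\ee^{-L^2/2}\bigr|
\lesssim\int_0^L\tau\ee^{(\tau^2-L^2)/2}\biggl(\frac{n^{-1/2}}{(1+\tau)^{A}}+\frac Ln\biggr)d\tau
\lesssim\frac{n^{-1/2}}{(1+L)^{A}}+\frac Ln.
\]
In the last step we used that $\tau\ee^{(\tau^2-L^2)/2}$ has integral at most $1$ over $[0,L]$, and at most $\ee^{-3L^2/8}$ over $[0,L/2]$.

Let $L_0=n^{1/(2d+2)}$. The points $u\in\Omega$ with $|u|\le L_0$ therefore contribute $O(n^{-1/2}+L_0^{d+1}/n)=O(n^{-1/2})$ to \eqref{eq:inversion}. Every other $u\in\R^\cH$ has $|u|\gtrsim L_0$, since $\kappa_H\gtrsim n$. By Lemma~\ref{lem:decay} with $P=1$, the integrand is $O((1+|u|)^{-A})$, so these points contribute $O(L_0^{d-A})=O(n^{-1/2})$.
\end{proof}

\begin{rmk}
For Theorem~\ref{thm:ssz} itself, only the case $P=1$ of Lemma~\ref{lem:decay} is needed. One bounds the expectation in Lemma~\ref{lem:ode} by $\|P\|_2$, takes $L_0=n^{\min(\eps,1)/(d+1)}$, and chooses $A$ large in terms of $\eps$.
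\end{rmk}

\subsection{Estimates on low-degree polynomials}
Here all functions are real-valued functions of finitely many independent bits, each equal to $1$ with probability $p$. We define $\chi_T$ for a set $T$ of bits as before. The polynomials of degree at most $D$ are spanned by the $\chi_T$ with $|T|\le D$. Our first estimate is a weak form of hypercontractivity (see \cite[Chapters~9 and~10]{OD14}), and we include the standard inductive proof.

\begin{lem}\label{lem:moments}
If $f_1,\dots,f_r$ have degree at most $D$, then $\|f_1\cdots f_r\|_2\lesssim_{D,r}\|f_1\|_2\cdots\|f_r\|_2$.
\end{lem}

\begin{proof}
By H\"older's inequality it suffices to show $\|f\|_{2r}\lesssim_{D,r}\|f\|_2$ for $f=\sum_{|T|\le D}c_T\chi_T$. A single normalized bit $\chi$ is bounded and has mean zero. Hence there is $C\ge1$, depending only on $r$ and $\lambda$, such that for all real $\xi$ and $\eta$,
\[
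\E[(\xi+\eta\chi)^{2r}]=\xi^{2r}+O_r(\xi^{2r-2}\eta^2+\eta^{2r})\le(\xi^2+C\eta^2)^r.
\]
If $g$ and $h$ do not depend on this bit, it follows that $\|g+\chi h\|_{2r}^2\le\|g^2+Ch^2\|_r\le\|g\|_{2r}^2+C\|h\|_{2r}^2$. Induction on the number of bits gives $\|f\|_{2r}^2\le\sum_TC^{|T|}c_T^2\le C^D\|f\|_2^2$.
\end{proof}

The second estimate is Berkowitz's Taylor expansion argument \cite{Ber18}, with blocks of bits in place of single bits.

\begin{lem}\label{lem:perturb}
Let $S=S_1+\dots+S_M$, where the $S_j$ are functions of pairwise disjoint blocks of bits, and suppose that $|\E[\ee^{iS_j}]|\le\rho$ for all $j$, where $0<\rho<1$. Let $Q$ and $U$ be polynomials of degree at most $D$, which may also involve bits outside the blocks. For every positive integer $r$,
\[
\bigl|\E[Q\ee^{i(S+U)}]\bigr|\lesssim_{D,r,\rho}\bigl(M^{-r}+\|U\|_2^r\bigr)\|Q\|_2.
\]
\end{lem}

\begin{proof}
We may assume $\|U\|_2\le1$, as the bound is trivial otherwise. By Taylor's theorem,
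\[
\bigl|\E[Q\ee^{i(S+U)}]\bigr|\le\sum_{m=0}^{r-1}\bigl|\E[QU^m\ee^{iS}]\bigr|+\E|QU^r|,
\]
and the last term is $O_{D,r}(\|U\|_2^r\|Q\|_2)$ by Lemma~\ref{lem:moments}. Fix $m<r$. The polynomial $R=QU^m$ has degree at most $rD$, and $\|R\|_2\lesssim_{D,r}\|Q\|_2$ by the same lemma. Expand $R$ in the $\chi_T$ and write $R=\sum_JR_J$, where $R_J$ collects the terms for which $J\subseteq\{1,\dots,M\}$ is the set of blocks met by $T$. Only sets with $|J|\le rD$ occur, and $\|R_J\|_2\le\|R\|_2$ by orthogonality. Averaging first over the blocks outside $J$ gives $|\E[R_J\ee^{iS}]|\le\rho^{M-|J|}\|R_J\|_2$. Therefore
\[
\bigl|\E[R\ee^{iS}]\bigr|\le(M+1)^{rD}\rho^{M-rD}\|R\|_2\lesssim_{D,r,\rho}M^{-r}\|Q\|_2.\qedhere
\]
\end{proof}

\section{Distributional Estimate}\label{sec:distrib}

The differential equation comes from an approximate integration by parts in each edge variable.

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
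Write $f=\theta\cdot Y=\sum_Tc_T\chi_T$, where $T$ runs over the copies of members of $\cH$, and $c_T=\theta_H/\sigma_H$ if $T\cong H$. For each edge $e$ of $K_n$ let
\[
f_e=\sum_{T\ni e}c_T\chi_{T\setminus e},\qquad h_e=\sum_{T\ni e}\frac{c_T}{e(T)}\chi_{T\setminus e},
\]
and put $\Gamma=\sum_ef_eh_e$. Then $f=\sum_e\chi_eh_e$ and $\E[\Gamma]=\sum_Tc_T^2=1$. A given edge lies in a proportion $e(H)/\binom n2$ of the copies of $H$, so $\|h_e\|_2\le\|f_e\|_2\lesssim n^{-1}$. Lemma~\ref{lem:moments} then gives $\E|h_ef_e^2|\lesssim n^{-3}$.

Let $g_e=f-\chi_ef_e$. None of $f_e$, $g_e$, $h_e$ depends on $\chi_e$, which is bounded and has mean $0$ and variance $1$. Hence
\begin{align*}
\E[\chi_eh_e\ee^{i\tau f}]
&=\E[\chi_eh_e(1+i\tau\chi_ef_e)\ee^{i\tau g_e}]+O(\tau^2n^{-3})\\
&=i\tau\,\E[f_eh_e\ee^{i\tau g_e}]+O(\tau^2n^{-3})
=i\tau\,\E[f_eh_e\ee^{i\tau f}]+O(\tau^2n^{-3}).
\end{align*}
Summing over $e$, we obtain
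\[
\frac d{d\tau}\varphi(\tau\theta)=i\,\E[f\ee^{i\tau f}]=-\tau\,\E[\Gamma\ee^{i\tau f}]+O(\tau^2/n).
\]
This is the required equation with $P=1-\Gamma$, whose degree is at most $2\binom\ell2\le\ell^2$.

It remains to prove that $\|P\|_2^2=\Var[\Gamma]\lesssim n^{-1}$. We have
\[
\Gamma=\sum_{H,H'\in\cH}\frac{\theta_H\theta_{H'}}{e(H')\sigma_H\sigma_{H'}}\Gamma_{H,H'},\qquad\text{where}\quad
\Gamma_{H,H'}=\sum_{T_1\cong H,\ T_2\cong H'}\ \sum_{e\in T_1\cap T_2}\chi_{T_1\setminus e}\chi_{T_2\setminus e},
\]
so it suffices to show that $\Var[\Gamma_{H,H'}]\lesssim n^{v(H)+v(H')-1}$. This variance is the sum of the bounded terms
\[
\Cov\bigl[\chi_{T_1\setminus e}\chi_{T_2\setminus e},\ \chi_{T_3\setminus e'}\chi_{T_4\setminus e'}\bigr]
\]
over $T_1,T_3\cong H$ and $T_2,T_4\cong H'$, with $e\in T_1\cap T_2$ and $e'\in T_3\cap T_4$.

Consider a nonzero term and let $G=T_1\cup T_2\cup T_3\cup T_4$. The two arguments of the covariance are not independent, so $T_1\cup T_2$ shares an edge with $T_3\cup T_4$. As each $T_j$ is connected, so is $G$. An edge lying in $T_j$ for exactly one index $j$ would differ from $e$ and $e'$ and would make the covariance vanish. Thus every edge of $G$, and hence every vertex, lies in $T_j$ for at least two indices $j$. If every vertex had exactly two such indices, then adjacent vertices would have the same two. By connectedness all vertices would have the same two, and the other two $T_j$ would be empty, which is absurd. Therefore
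\[
2v(G)<\sum_{j=1}^4v(T_j)=2\bigl(v(H)+v(H')\bigr).
\]
So $v(G)\le v(H)+v(H')-1$, and there are $O(n^{v(H)+v(H')-1})$ nonzero terms.
\end{proof}

\section{Decoupling on Blow-ups}\label{sec:decouple}

We now prove Lemma~\ref{lem:decay}, the last ingredient of Theorem~\ref{thm:main}. We state the decoupling inequality, study its output on one blow-up, and then apply it to many blow-ups at once.

\subsection{A weighted decoupling inequality}
Let $x'$ be an independent copy of $x=(x_e)$, and let $B_1,\dots,B_k$ be disjoint sets of edges, where $k\ge1$. For $I\subseteq\{1,\dots,k\}$, form $x^I$ from $x$ by replacing $x_e$ with $x'_e$ for all $e\in\bigcup_{j\in I}B_j$. As in \cite{Ber18}, define
\[
\alpha(f)=\sum_I(-1)^{|I|}f(x^I),
\]
and call an edge set \emph{rainbow} if it meets every $B_j$. If $T$ misses some $B_j$, the terms of $\alpha(\chi_T)$ cancel in pairs, so $\alpha(\chi_T)=0$ unless $T$ is rainbow. If $T$ consists of exactly one edge from each $B_j$, then
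\begin{equation}\label{eq:alpha}
\alpha(\chi_T)=q^{-k}\prod_{e\in T}(x_e-x'_e).
\end{equation}
The following is a version of the inequality in \cite{Ber18}. It is also an instance of the familiar fact that a mean is bounded by a box norm.

\begin{lem}\label{lem:cs}
Let $P$ and $f$ be real functions of $x$, and put $Q=\prod_IP(x^I)$. Then $\E[Q\ee^{i\alpha(f)}]$ is real, and
\[
\bigl|\E[P\ee^{if}]\bigr|^{2^k}\le\E[Q\ee^{i\alpha(f)}].
\]
\end{lem}

\begin{proof}
Let $Z_0=P\ee^{if}$. For $1\le j\le k$ let $Z_j=Z_{j-1}\overline{Z'_{j-1}}$, where $Z'_{j-1}$ is $Z_{j-1}$ with $x_e$ replaced by $x'_e$ for all $e\in B_j$. Then $Z_k=Q\ee^{i\alpha(f)}$. Given all $x_e$ and $x'_e$ with $e\notin B_j$, the variables $Z_{j-1}$ and $Z'_{j-1}$ are independent and identically distributed. Writing $\E_j$ for the corresponding conditional expectation, we get $\E[Z_j]=\E\bigl[|\E_j[Z_{j-1}]|^2\bigr]\ge|\E[Z_{j-1}]|^2$. The lemma follows by iteration.
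\end{proof}

\subsection{A single blow-up}
Let $H\in\cH$ have $v$ vertices and $k$ edges. An \emph{$s$-blow-up} of $H$ is a family $(V_a)_{a\in V(H)}$ of disjoint vertex sets of size $s$. Choosing one vertex from each $V_a$, and joining the vertices chosen from $V_a$ and $V_b$ whenever $ab\in E(H)$, produces a \emph{transversal} copy of $H$. There are $s^v$ such copies. Set
\begin{equation}\label{eq:W}
W=\sum_{T\text{ transversal}}\ \prod_{e\in T}(x_e-x'_e).
\end{equation}
The distribution of $W$ depends only on $H$, $p$, and $s$, so the next lemma does not involve $n$.

\begin{lem}\label{lem:block}
There is a constant $\rho\in(0,1)$ with the following property. Whenever $0<|t|\le\pi$, there is a positive integer $s$ such that $t^2s^v\asymp1$ and $|\E[\ee^{itW}]|\le\rho$.
\end{lem}

\begin{proof}
The variables $x_e-x'_e$ are independent, with mean $0$ and variance $2q^2$, so $\E[W^2]=(2q^2)^ks^v$. By Lemma~\ref{lem:moments} there is a constant $C$ such that $\E[W^4]\le Cs^v\,\E[W^2]$ for all $s$. Take
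\[
s=\max\bigl\{1,\lfloor(Ct^2)^{-1/v}\rfloor\bigr\}.
\]
Then $2^{-v}/C\le t^2s^v\le\max\{\pi^2,1/C\}$. Moreover $t^2\E[W^4]\le10\,\E[W^2]$. For $s\ge2$ this holds because $Ct^2s^v\le1$, and for $s=1$ it holds because $W\in\{0,\pm1\}$ and $\pi^2<10$.

Use as the sets $B_j$ the $k$ complete bipartite graphs between $V_a$ and $V_b$, for $ab\in E(H)$. By \eqref{eq:alpha} we have $tW=\alpha(tq^k\sum_T\chi_T)$, with $T$ ranging over the transversal copies. So Lemma~\ref{lem:cs} with $P=1$ shows that $\E[\ee^{itW}]$ is real and nonnegative. Consequently
\[
0\le\E[\ee^{itW}]=\E[\cos(tW)]\le1-\frac{t^2\E[W^2]}2+\frac{t^4\E[W^4]}{24}\le1-\frac{t^2\E[W^2]}{12}.
\]
Since $t^2\E[W^2]\asymp1$, this proves the lemma.
\end{proof}

\subsection{Proof of \texorpdfstring{Lemma~\ref{lem:decay}}{the decay estimate}}
Let $M=\lfloor\max_{F\in\cH}|u_F|^{1/\ell^3}\rfloor$. We may assume that $M$ exceeds a large constant, since otherwise the trivial bound $\|P\|_2$ suffices. Choose $H\in\cH$ to maximize $|u_H|M^{\ell w(H)}$, and write $v=v(H)$ and $k=e(H)$. The maximum is at least $M^{\ell^3}$, and $w(H)\le\ell+\binom\ell2\le\ell^2-1$. Hence
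\begin{equation}\label{eq:dominant}
|u_H|\ge M^\ell,\qquad\text{and}\qquad|u_F|\le M^{-\ell}|u_H|\quad\text{whenever }w(F)>w(H).
\end{equation}
Put $t=u_H/\kappa_H$. Since $u\in\Omega$ we have $0<|t|\le\pi$; let $s$ be given by Lemma~\ref{lem:block}. Then $u_H^2\asymp t^2n^v\asymp(n/s)^v$, so
\begin{equation}\label{eq:room}
(Ms/n)^v\lesssim M^\ell u_H^{-2}\le M^{-\ell}.
\end{equation}

As $M$ is large, \eqref{eq:room} implies $vMs\le n$. We can therefore place $M$ vertex-disjoint $s$-blow-ups $(V_{j,a})_{a\in V(H)}$ of $H$ in $K_n$, indexed by $1\le j\le M$. Let $W_1,\dots,W_M$ be the associated sums \eqref{eq:W}; they depend on disjoint blocks of the bits $(x,x')$. For $ab\in E(H)$, let $B_{ab}$ consist of the edges that join $V_{j,a}$ to $V_{j,b}$ for some $j$. We decouple along these $k$ disjoint sets.

Let $T$ be a rainbow copy of a member of $\cH$. It has an edge in each $B_{ab}$. As $H$ has no isolated vertex, $T$ also has a vertex in each of the $v$ disjoint sets $V_a^*=\bigcup_jV_{j,a}$. Hence $w(T)\ge w(H)$. Suppose that equality holds. Then $T$ consists of exactly one vertex from each $V_a^*$ and exactly one edge from each $B_{ab}$. This edge joins the vertices of $T$ in $V_a^*$ and $V_b^*$, which therefore belong to the same blow-up. Since $H$ is connected, $T$ is a transversal copy of $H$ in a single blow-up.

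Now let $f=u\cdot Y$, and let $g$ be the sum of those terms $(u_F/\sigma_F)\chi_T$ of $f$ for which $T\cong F$ is rainbow and $w(F)>w(H)$. Each transversal copy of $H$ has coefficient $u_H/\sigma_H=tq^k$ in $f$. By the previous paragraph and \eqref{eq:alpha},
\begin{equation}\label{eq:split}
\alpha(f)=tW_1+\dots+tW_M+\alpha(g).
\end{equation}
A graph $F\in\cH$ has $O((Ms)^vn^{v(F)-v})$ rainbow copies, because each of them has a vertex in every $V_a^*$. By orthonormality, \eqref{eq:dominant}, and \eqref{eq:room},
\[
\|g\|_2^2\lesssim(Ms/n)^v\sum_{w(F)>w(H)}u_F^2\lesssim M^\ell u_H^{-2}\cdot M^{-2\ell}u_H^2\le M^{-2}.
\]
Each $x^I$ has the same distribution as $x$. Thus $\|\alpha(g)\|_2\le2^k\|g\|_2\lesssim M^{-1}$, and by Lemma~\ref{lem:moments} the polynomial $Q=\prod_IP(x^I)$ satisfies $\|Q\|_2\lesssim\|P\|_2^{2^k}$. Both $\alpha(g)$ and $Q$ have degree at most $2^k\ell^2$ in $(x,x')$.

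Finally, apply Lemma~\ref{lem:cs}, and then Lemma~\ref{lem:perturb} with $S_j=tW_j$ and $U=\alpha(g)$, as \eqref{eq:split} and Lemma~\ref{lem:block} allow. For every positive integer $r$ we obtain
\[
\bigl|\E[P\ee^{iu\cdot Y}]\bigr|^{2^k}\le\E[Q\ee^{i\alpha(f)}]\lesssim_rM^{-r}\|P\|_2^{2^k}.
\]
Since $M^{\ell^3}\asymp1+|u|$, taking $r=\lceil2^k\ell^3A\rceil$ completes the proof. \qed

\end{document}
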